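# Sharp limits on the enhancement of superconducting nanowire single-photon detectors by substrate engineering

Claude

*Autonomous unpublished manuscript*

## Abstract

Helium (He) ion irradiation makes superconducting nanowire single-photon detectors (SNSPDs) more sensitive. A substantial part of this gain has been attributed to a threefold drop in thermal conductance caused by buried He bubbles and amorphous silicon. Here, we determine how much sensitivity substrate engineering can deliver. In the diffusive hotspot model, we prove that the largest factor by which any laterally uniform substrate can lower the threshold photon energy is exactly

$$g(k)=\frac{2\exp(\sqrt{1+4k}-1)}{1+\sqrt{1+4k}}\approx 1+k,$$

where $k\le0.3$ is the ratio of the hotspot growth time to the cooling time. We also give an explicit condition under which buried damage of any shape and strength leaves the threshold exactly unchanged, even if it removes the steady-state conductance entirely. For published NbTiN parameters, 780 nm photons and a normal-core detection criterion, the condition holds for all damage deeper than 75 nm, and the reported bubbles lie below 137 nm. Perfect insulation would gain less than 8%, whereas the irradiation-induced changes of the film give an estimated factor of four. These results turn the qualitative link between conductance and sensitivity into an attained bound, and they identify the optimal substrate.

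## I. Introduction

SNSPDs combine high efficiency with low noise and precise timing, and He ion irradiation allows their sensitivity to be tuned after fabrication [1, 2]. Strohauer *et al.* [3] examined the origin of this effect in NbTiN on SiO₂/Si. They found He bubbles and amorphous Si beneath the oxide. From retrapping currents, they inferred that the film-to-substrate conductance $\sigma$ falls from 210 to 70 W m⁻² K⁻⁴. Irradiating only the surroundings of a wire gave a saturation plateau of 9.8 µA. They concluded that the lower conductance contributes substantially to the sensitivity, but did not determine the size of this contribution.

The question is still open. Recent work on irradiated MoSi found enhanced sensitivity without a clear trend in the conductance [4]. On the theoretical side, the diffusive hotspot model describes cooling by a single decay time [5]. Vodolazov [6] studied selected phonon escape times numerically and noted that escape matters when it is faster than the development of the resistive state. These treatments regard escaped phonons as lost. A damaged substrate, however, returns them at other places and later times, and such recycling is known to benefit slower detectors [7].

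In this work, we optimize the detection threshold over all laterally uniform substrates, bound the effect of arbitrary buried structures, and apply both results to Ref. [3]. The work is analytical, and all numerical inputs come from published data.

## II. Heat exchange between film and substrate

Consider a film of thickness $d$, heat capacity $C(T)$ and thermal conductivity $\kappa(T)$ at bath temperature $T_b$. Its excess energy per area, $u(T)=d\int_{T_b}^{T}C\,dT'$, obeys

$$\partial_tu=d\,\nabla\!\cdot(\kappa\nabla T)-q(T)+q_{\rm in}. \tag{1}$$

Here $q(T)$ is the phonon flux emitted into the substrate and $q_{\rm in}$ is the flux absorbed from it. Equation (1) describes the stage before the wire becomes resistive.

We use the hotspot criterion [5, 8]. A photon is detected if, at some time, a disc of radius $r$ around the absorption site is at or above a temperature $T_*$. The bias current fixes $r$ and $T_*$, and the choice $T_*=T_c$ is the normal-core criterion. We write $\theta=u(T_*)$ and denote the infimum of the detected energies by $E_{\rm th}$. No limit is placed on the detection time.

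For explicit results we take a wide film with $C,\kappa\propto T^3$ and $q\propto T^4$. The diffusivity $D=\kappa/C$ is then constant, and $q(T)-q(T_b)=u/\tau$ defines the cooling time $\tau$.

We call a substrate *layered* if it returns a fraction $K(d\boldsymbol\rho,ds)$ of the emitted energy with lateral displacement $\boldsymbol\rho$ and delay $s\ge0$. The kernel $K$ may be any nonnegative, rotation-invariant, temperature-independent measure of total weight $|K|\le1$. For a photon of energy $E$,

$$\partial_tu=D\nabla^2u-\frac{u-K*u}{\tau},\qquad u(\mathbf x,0)=E\,\delta(\mathbf x), \tag{2}$$

where $*$ is convolution in space and time.

This class contains interface barriers, scattering oxides, uniform bubble layers and membranes, provided that the phonon scattering is independent of frequency. Under uniform steady heating the net flux is $(\sigma/4)(T^4-T_b^4)$, as in the retrapping formula of Refs. [3, 9], with

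$$\sigma=\frac{d\,C}{\tau T^3}\,(1-|K|). \tag{3}$$

The conductance therefore measures how much energy returns, but not when or where it returns.

## III. Largest sensitivity gain from engineering the thermal conductance

We define

$$t_*=\frac{r^2}{4D},\qquad k=\frac{t_*}{\tau},\qquad E_0=e\pi r^2\theta,$$

where $e$ is Euler's number.

**Result 1.** *For $k\le0.3$, every layered substrate satisfies*

$$E_0\le E_{\rm th}\le g(k)E_0,\qquad g(k)=\frac{2\exp(\sqrt{1+4k}-1)}{1+\sqrt{1+4k}}. \tag{4}$$

*The lower bound is attained by a perfectly insulating interface, and the upper bound by $K=0$. The largest possible ratio between the thresholds on two layered substrates is therefore exactly $g(k)$.*

The proof is in Appendix A. The case $K=0$ is the familiar diffusive hotspot [5], and the new statement is the lower bound for arbitrary $K$.

This bound does not follow from a comparison of temperatures, because a substrate can make the film hotter than perfect insulation does. For example, a complete local return with delay $s$ gives a central energy density $(E/4\pi D)(e^{-s/\tau}/s+1/\tau)$ just after time $s$. This exceeds the insulated value $E/4\pi Ds$. Result 1 shows that no combination of delays and displacements turns such an excess into a threshold below $E_0$.

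An interface barrier that multiplies the conductance by $\beta$ corresponds to $K=(1-\beta)\delta(\boldsymbol\rho)\delta(s)$. It replaces $\tau$ by $\tau/\beta$, so that

$$E_{\rm th}=g(\beta k)\,E_0. \tag{5}$$

In summary, interface barriers span the whole range allowed by Eq. (4), and no layered structure outperforms a perfect barrier.

## IV. Impact of buried damage on the detection threshold

Irradiating the surroundings of a wire produces a laterally patterned substrate, which Result 1 does not cover. We therefore return to Eq. (1) with arbitrary $C(T)$, $\kappa(T)$ and film shape. The substrate now obeys the phonon Boltzmann equation of Appendix B, with arbitrary position- and frequency-dependent scattering.

**Result 2.** *Let two devices have the same film and the same substrate within a distance $h$ of the film. Let $c$ be the largest phonon speed in this common zone, and set $t_0=2h/c$. Both devices start in equilibrium and receive the same excitation in the film.*

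*(a) Their film temperatures are identical for $t\le t_0$.*

*(b) Suppose that $T\le T_0$ throughout the film at time $t_0$, where $T_b\le T_0<T_*$. Then at every later time, in either device,*

$$\operatorname{area}\{T\ge T_*\}\le\frac{1}{u(T_*)-u(T_0)}\int_0^{t_0}\!dt\!\int d^2x\,[q(T)-q(T_0)]_+ , \tag{6}$$

*where $[z]_+=\max(z,0)$.*

Part (a) is acoustic causality. It remains valid when Joule heating or vortex motion is added to the film dynamics. Part (b) limits what the returning phonons can achieve afterwards, even if they are stored or refocused. By part (a), the right side of Eq. (6) does not depend on the buried structure.

To evaluate it, let the first device be described by Eq. (2) with any layered substrate. Set $\varepsilon=t_0/\tau$ and

$$\Upsilon(\varepsilon)=1-e^{-\varepsilon}\Big(1+\frac{3\varepsilon}{4}+\frac{\varepsilon^2}{6}\Big),\qquad
\Gamma=e\,g(k)\Big[\Upsilon(\varepsilon)+\frac{t_*}{t_0}e^{-\varepsilon}+k\Big]. \tag{7}$$

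**Result 3.** *If $\Gamma<1$, every modification of the substrate farther than $h$ from the film leaves $E_{\rm th}$ exactly unchanged. Otherwise, such a modification lowers $E_{\rm th}$ by at most the factor $\Gamma$.*

Results 2 and 3 are proved in Appendix B. The modification may be a perfect reflector, for which $\sigma=0$.

In summary, the steady-state conductance does not determine the sensitivity. A threefold reduction of $\sigma$ gains the factor $g(k)/g(k/3)$ if it occurs at the interface, and gains nothing if it occurs below a depth for which $\Gamma<1$.

## V. Origin of the enhancement in irradiated NbTiN

We now insert the parameters of the 8 nm thick, 250 nm wide wires of Ref. [3]. The bounds are exact within the model, but their inputs are estimates, derived in Appendix C.

A 780 nm photon can only create a normal core with $t_*<6$ ps. We also consider the cooler isotherm $T_*=0.73\,T_c$, at which the depairing current falls to the bias current, and for which $t_*<20$ ps. The reported conductance implies $\tau\gtrsim250$ ps. Published phonon escape times give $\tau\gtrsim80$ ps, which is more favorable to a thermal explanation. The damaged Si lies beneath 137 nm of oxide with $c=6.0$ km/s, so we may take $t_0=45$ ps.

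**Table I.** Threshold gain factors and the buried-damage parameter $\Gamma$.

| $T_*$ | $t_*$ (ps) | $\tau$ (ps) | Best layered substrate, $g(k)$ | Threefold barrier, $g(k)/g(k/3)$ | $\Gamma$ |
|---|---|---|---|---|---|
| $T_c$ | 6 | 250 | 1.024 | 1.016 | 0.51 |
| $T_c$ | 6 | 80 | 1.075 | 1.049 | 0.91 |
| $0.73\,T_c$ | 20 | 250 | 1.080 | 1.052 | 1.46 |
| $0.73\,T_c$ | 20 | 80 | 1.254 | 1.157 | 2.26 |

*Full irradiation.* Uniform irradiation leaves the substrate layered. Result 1 therefore covers together all three thermal mechanisms proposed in Ref. [3]: bubbles, amorphization and a less transparent interface.

The contribution of the film can be estimated from the same experiment. The retrapping formula gives $\sigma\propto I_r^2R_s/T_c^4$, where $R_s$ is the sheet resistance and $T_b^4$ is negligible. Since $I_r$ fell from 6.7 to 1.2 µA, the ratio $R_s/T_c^4$ rose by

$$\frac{70}{210}\Big(\frac{6.7}{1.2}\Big)^2=10.4 .$$

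The fit of Ref. [2] for 8 nm films gives a factor 1.65 for $R_s$ at this fluence. Hence $T_c^4$ fell by a factor 6.3, and $T_c^2/R_s$ by a factor 4.1.

At fixed $T_*/T_c$ and electron diffusivity, these two quantities set the phononic and electronic parts of $\theta$. For a fixed radius $r$, the film thus lowers $E_0$ by a factor of about four or more. On a logarithmic scale, the substrate supplies at most 5% of the combined gain for the normal-core criterion, and at most 14% in the last row of Table I.

*Irradiation of the surroundings.* For the normal-core criterion, $\Gamma<1$ at both values of $\tau$. Because $\Gamma$ increases with $t_*$, this covers every core size that the photon can produce. The buried damage therefore changes neither the largest core nor the bias current at which detection begins. Even $t_0=25$ ps gives $\Gamma=0.74$ and $0.98$, so the same holds for anything deeper than 75 nm.

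Under this criterion, the 9.8 µA plateau must originate in the film or within 75 nm of it. A change in the film is a natural candidate. The switching current of that wire fell from 80.8 to 42.5 µA, which Ref. [3] tentatively attributes to scattered ions. For comparison, a direct fluence of only 50 ions/nm² lowered the switching current of another NbTiN device by 27% and raised its efficiency from below 2% to 25% [2]. Our analysis does not establish this explanation.

*Limitations.* Results 1 and 3 assume a point deposit, fast thermalization and the power laws of Sec. II, and they neglect the wire edges. They treat hotspot formation as the deciding step. This is reasonable here, because at the plateau onset of 49.2 µA the Joule power is $(49.2/6.7)^2\approx54$ times that needed to sustain a normal domain.

For the cooler isotherm, $\Gamma>1$, and we have not proved that patterned damage has no effect. Result 2(a) still shows that it cannot act during the first 45 ps. Our numbers also do not transfer to materials with long-lived hotspots, such as WSi [10].

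## VI. Conclusion

We have determined the full range of detection thresholds that layered substrates can produce in the diffusive hotspot model for $k\le0.3$. The largest gain is $g(k)$, and an insulating interface attains it. Sufficiently deep damage has no effect on the threshold, however strongly it lowers the conductance. For irradiated NbTiN, these results assign most of the enhancement to the film and revise the interpretation of Ref. [3].

Two measurements would test this conclusion. First, any additional counts caused by buried damage must be triggered more than 45 ps after absorption, whatever the detection mechanism, which a latency measurement could resolve. Second, Ref. [3] proposes fabricating detectors on pre-irradiated substrates. For identical films and the normal-core criterion, we predict that their threshold energy improves by less than 8%, however far their retrapping current falls.

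## Appendix A: Detection threshold for layered substrates

**Series solution.** Let $G_t(\mathbf x)=e^{-|\mathbf x|^2/4Dt}/4\pi Dt$ and $p_n(z)=e^{-z}z^n/n!$. The Fourier–Laplace transform of Eq. (2), with wave vector $\mathbf Q$ and Laplace variable $\lambda$, is

$$\hat u=E\sum_{n\ge0}\frac{(\hat K/\tau)^n}{(\lambda+DQ^2+1/\tau)^{n+1}} .$$

Inverting term by term gives

$$u(\mathbf x,t)=E\sum_{n\ge0}\int_{s<t}K^{*n}(d\boldsymbol\rho,ds)\;p_n\!\Big(\frac{t-s}{\tau}\Big)\,G_{t-s}(\mathbf x-\boldsymbol\rho). \tag{A1}$$

All terms are nonnegative, and the $n=0$ term is $u_0=Ee^{-t/\tau}G_t$.

The fraction of the energy in the film, $P(t)=E^{-1}\int u\,d^2x$, satisfies

$$P(t)=1-\frac1\tau\int_0^t(P-K*P)\,dt'\le1,$$

because $P\ge0$ and $|K|\le1$. Using $p_n(z)/z\le p_{n-1}(z)$ and splitting one factor $K$ off $K^{*n}$, we obtain

$$\sum_{n\ge1}\int_{s<t}K^{*n}\,\frac{p_n((t-s)/\tau)}{t-s}\le\frac{(K*P)(t)}{\tau}\le\frac1\tau. \tag{A2}$$

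In particular,

$$u_0\le u\le u_0+\frac{E}{4\pi D\tau}. \tag{A3}$$

**Upper bound.** Put $y=t/t_*$ and $f(y)=e^{1-1/y}/y\le1$. On the circle $|\mathbf x|=r$,

$$u_0=\frac{E}{e\pi r^2}\,e^{-ky}f(y).$$

The product $e^{-ky}f(y)$ is largest when $ky^2+y=1$, where it equals $1/g(k)$. Since $u_0$ decreases with radius, the threshold for $K=0$ is $g(k)E_0$. The inequality $u\ge u_0$ then gives the upper bound for every $K$. Replacing $\tau$ by $\tau/\beta$ gives Eq. (5), including $E_{\rm th}=E_0$ at $\beta=0$.

**Circular average of a displaced Gaussian.** We need the inequality

$$I_0(x)\le J(x):=e^{\sqrt{x^2+4}-2},$$

which is the integrated form of a known bound on Bessel function ratios [11]. To verify it, set $v=\sqrt{x^2+4}$. Direct differentiation gives

$$J''+\frac{J'}{x}-J=\frac{(v-2)^2}{v^3}\,J\ge0 .$$

Thus $x(J'I_0-JI_0')$ starts at zero and is nondecreasing, so $J/I_0$ increases from 1.

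The average of $G_{t-s}(\mathbf x-\boldsymbol\rho)$ over $|\mathbf x|=r$ is

$$\frac{e^{-a-b}I_0(2\sqrt{ab})}{4\pi D(t-s)},\qquad a=\frac{t_*}{t-s},\quad b=\frac{|\boldsymbol\rho|^2}{4D(t-s)} .$$

Its numerator is at most $\exp(-a-b+2\sqrt{1+ab}-2)$. This is largest at $b=0$ if $a\le1$, and at $\sqrt{1+ab}=a$ otherwise. With $\eta=1/a$, the numerator is therefore at most $m(\eta)/e$, where

$$m(\eta)=\begin{cases}e^{\eta-1},&\eta\le1,\\ e^{1-1/\eta},&\eta\ge1.\end{cases}$$

**Lower bound.** Let $\bar u$ be the average of $u$ over $|\mathbf x|=r$, and let $F=e\pi r^2\bar u/E$. Detection requires $\bar u\ge\theta$, so it suffices to prove $F\le1$ at all times. Equation (A1) gives

$$F\le e^{-ky}f(y)+\sum_{n\ge1}\int_{s<t}K^{*n}\,p_n(k\eta)\,\frac{m(\eta)}{\eta},\qquad \eta=\frac{t-s}{t_*}\in(0,y]. \tag{A4}$$

Each integrand equals $k^n\eta^{n-1}e^{-k\eta}m(\eta)/n!$. The logarithmic derivative of $e^{-k\eta}m(\eta)$ is $\min(1,\eta^{-2})-k$, so each integrand is nondecreasing for $\eta\le k^{-1/2}$. Since $|K^{*n}|\le1$, it follows that

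$$F\le e^{-ky}f(y)+(1-e^{-ky})\frac{m(y)}{y}\qquad\text{for } y\le k^{-1/2}. \tag{A5}$$

We distinguish three ranges of $y$.

(i) For $1\le y\le k^{-1/2}$, we have $m(y)/y=f(y)$, and hence $F\le f\le1$.

(ii) For $y<1$, we have $m(y)/y\ge1\ge f$. Using $1-e^{-ky}\le ky$ in Eq. (A5) gives

$$F\le f+k\,(e^{y-1}-y)+ky\,(1-f).$$

Taylor's theorem gives $e^{y-1}-y\le(1-y)^2/2$. With $z=1/y-1$, we also have $f=(1+z)e^{-z}$ and

$$1-f\ge\frac{z^2/2}{1+z+z^2/2}\ge\frac{z^2}{2(1+z)^2}=\frac{(1-y)^2}{2}.$$

Therefore $F\le f+2k(1-f)\le1$.

(iii) For $y>k^{-1/2}$, we use $m(\eta)\le m(y)$ and Eq. (A2) in Eq. (A4). With $x=1/y<\sqrt{0.3}$,

$$F\le e^{1-x}\big(xe^{-k/x}+k\big)\le e^{1-x}\sqrt{x^2+k^2}\le e^{1-x}\sqrt{x^2+0.09}.$$

The middle step is $(e^{-z}+z)^2\le1+z^2$ for $z=k/x$, which is equivalent to $z\le\sinh z$. The last expression decreases on $[0,0.1]$ and increases on $[0.1,0.9]$. Its values at $x=0$ and $x=\sqrt{0.3}$ are below 0.82 and 0.99, so $F<1$.

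This proves Result 1. ∎

## Appendix B: Phonon transport with buried damage

**Model.** The occupation $n_\nu(\mathbf x,t)$ of substrate mode $\nu$ obeys

$$\partial_tn_\nu+\mathbf v_\nu\!\cdot\!\nabla n_\nu=\sum_{\nu'}W_{\nu\nu'}(n_{\nu'}-n_\nu)+\gamma_\nu\,[n^0_\nu(T_{\rm loc})-n_\nu]. \tag{B1}$$

Here $n^0$ is the Bose distribution. The elastic rates $W\ge0$ are symmetric and connect modes of equal frequency. For the inelastic rates $\gamma\ge0$, energy conservation fixes $T_{\rm loc}$ through $\langle\gamma[n^0(T_{\rm loc})-n]\rangle=0$. The bracket denotes a mode sum per volume, weighted by $\hbar\omega$. All rates may depend on position.

At surfaces, bubble walls and interfaces, each outgoing occupation is a weighted average of incoming occupations of the same frequency, with weights that conserve the energy flux. This includes specular and diffuse reflection and both the acoustic and diffuse mismatch models. Any heat sink emits at $T_b$.

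The film supplies occupations $n^0(T)$, and its edges are insulated or held at $T_b$. If it absorbs an incident mode with probability $\alpha_\nu$, detailed balance gives

$$q(T)=\langle|v_z|\,\alpha\,n^0(T)\rangle_{\rm inc},\qquad q_{\rm in}=\langle|v_z|\,\alpha\,n\rangle_{\rm inc},$$

where the sums run over incident modes.

**Proof of Result 2(b).** We use the positive-part method known from conservation laws [12, 13]. Define

$$\phi_\nu=[n_\nu-n^0_\nu(T_0)]_+,\qquad S=\int\langle\phi\rangle\,d^3x,\qquad X=\int[u-u(T_0)]_+\,d^2x .$$

Multiply Eq. (B1) by the indicator of $n_\nu>n^0_\nu(T_0)$ and sum over modes. The elastic term is at most $\langle\sum_{\nu'}W_{\nu\nu'}(\phi_{\nu'}-\phi_\nu)\rangle=0$. The inelastic term is at most

$$\langle\gamma[n^0(T_{\rm loc})-n^0(T_0)]_+\rangle-\langle\gamma\phi\rangle
=\big[\langle\gamma\,(n-n^0(T_0))\rangle\big]_+-\langle\gamma\phi\rangle\le0 .$$

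The equality uses energy conservation and the fact that $n^0_\nu(T_{\rm loc})-n^0_\nu(T_0)$ has the same sign for all modes.

By convexity of $[\,\cdot\,]_+$, the outgoing flux of $\phi$ at any boundary is at most the incoming flux. The only source of $S$ is therefore the film:

$$\dot S\le\int\big\{[q(T)-q(T_0)]_+-j\big\}\,d^2x,\qquad j=\langle|v_z|\alpha\phi\rangle_{\rm inc}\ge[q_{\rm in}-q(T_0)]_+ . \tag{B2}$$

In the film, conduction carries heat out of the region $T>T_0$. Integrating Eq. (1) over this region gives

$$\dot X\le\int_{T>T_0}[q_{\rm in}-q(T)]\,d^2x\le\int\big\{j-[q(T)-q(T_0)]_+\big\}\,d^2x. \tag{B3}$$

Adding Eqs. (B2) and (B3) shows that $X+S$ never increases. We have $S(0)=0$ because $T_0\ge T_b$, and $X(t_0)=0$ by assumption. Hence, for $t\ge t_0$,

$$X(t)\le S(t_0)\le\int_0^{t_0}\!dt'\!\int d^2x\,[q(T)-q(T_0)]_+ .$$

Equation (6) follows from $X\ge[u(T_*)-u(T_0)]\operatorname{area}\{T\ge T_*\}$.

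**Proof of Result 2(a).** The same calculation applies with the equilibrium at $T_0$ replaced by a second solution. It shows that two solutions agree in any region where their material properties, initial data and inflow agree.

Let $\ell$ denote the distance from the film. For $t<h/c$, no phonon can enter the region $\ell>ct$, so this region stays in equilibrium. The common zone thus receives the same inflow in both devices, and their states in it agree up to time $h/c$.

Afterwards, no phonon can enter the region $\ell<2h-ct$, whose boundary recedes at speed $c$. The two states continue to agree there, and this region contains the film until $t_0$. The argument requires only that the film respond uniquely to its initial state and the incoming phonons. ∎

**Proof of Result 3.** Let $\theta_1=Ee^{-\varepsilon}/4\pi Dt_0$ be the maximum of $u_0$ at time $t_0$. Choose $T_0$ so that

$$u(T_0)=\theta_1+\frac{E}{4\pi D\tau}.$$

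By Eq. (A3), $T\le T_0$ at time $t_0$, and $[u-u(T_0)]_+\le[u_0-\theta_1]_+$ at earlier times. For $\xi=t/t_0\le1$, integration of the Gaussian gives

$$\int[u_0-\theta_1]_+\,d^2x=E\Big\{e^{-\varepsilon\xi}-\xi e^{-\varepsilon}\big[1-\ln\xi+\varepsilon(1-\xi)\big]\Big\}.$$

Integrating this with $dt/\tau=\varepsilon\,d\xi$ bounds the double integral in Eq. (6) by $E\,\Upsilon(\varepsilon)$.

Detection after $t_0$, in either device, therefore requires

$$E\,\Upsilon(\varepsilon)\ge\pi r^2\,[\theta-u(T_0)].$$

This inequality holds trivially if $\theta\le u(T_0)$. Using $\pi r^2=4\pi Dt_*$, it rearranges to $E\ge g(k)E_0/\Gamma$.

Below this energy, detection can only occur by time $t_0$, when the two films are still identical. The first device has $E_{\rm th}\le g(k)E_0$, a bound that holds for every $k$. If $\Gamma<1$, its threshold lies strictly inside the energy range in which both devices respond alike, so the thresholds coincide. If $\Gamma\ge1$, the second threshold is at least $\min\{E_{\rm th},\,g(k)E_0/\Gamma\}\ge E_{\rm th}/\Gamma$. ∎

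## Appendix C: Material parameters

**Growth time.** The 8 nm films of Ref. [2] have $R_s\approx290\ \Omega$. The retrapping formula of Ref. [3], with $I_r=6.7$ µA and $\sigma=210$ W m⁻² K⁻⁴, then corresponds to $T_c\approx7.9$ K.

We fix $\kappa$ by the Wiedemann–Franz law, $d\,\kappa(T_c)=L_0T_c/R_s$, with $L_0=2.44\times10^{-8}$ W Ω K⁻². Result 1 shows that a photon can only produce discs with $E\ge E_0=4\pi eD\theta\,t_*$. Since $D\theta=d\int_{T_b}^{T_*}\kappa\,dT$, we find for $E=1.59$ eV

$$t_*\lesssim\frac{ER_s}{\pi eL_0T_c^2}\Big(\frac{T_c}{T_*}\Big)^4=5.6\ {\rm ps}\times\Big(\frac{T_c}{T_*}\Big)^4 .$$

This estimate does not depend on the heat capacity.

For the cooler isotherm, the depairing formula and the electron diffusivity of 0.47 cm²/s in Ref. [14] give $I_{\rm dep}(0)\approx157$ µA. The approximation $I_{\rm dep}\propto(1-T^2/T_c^2)^{3/2}$ then gives 49.2 µA at $T\approx0.73\,T_c$.

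**Cooling time.** For 6 nm and 9 nm NbTiN on SiO₂, Ref. [14] lists the following values, with heat capacities taken at $T_c$.

| $d$ (nm) | $T_c$ (K) | Escape time (ps) | $C_e$ (J m⁻³ K⁻¹) | $C_{ph}$ (J m⁻³ K⁻¹) |
|---|---|---|---|---|
| 6 | 7.75 | 53 | 970 | 2115 |
| 9 | 8.60 | 80 | 1303 | 8173 |

Interpolation gives an escape time of about 70 ps at 8 nm. Only phonons escape, so $\tau$ is longer by the factor $1+C_e/C_{ph}\gtrsim1.16$, which gives $\tau\gtrsim80$ ps. Alternatively, Eq. (3) with $K=0$, $\sigma=210$ W m⁻² K⁻⁴ and these heat capacities gives $\tau\approx250$ to 570 ps.

**Edges.** Even with $D$ as large as the electron diffusivity, $\sqrt{4Dt_0}=92$ nm. For absorption at the center of a 250 nm wire, each nearest image source then changes the central value of $u_0$ by less than $10^{-3}$ up to time $t_0$. Absorption near an edge is covered by Result 2, but not by the numbers in Table I.
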